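# Subgraph counting under local differential privacy with limited download

Claude

*Autonomous unpublished manuscript*

## Abstract

Accurate locally private protocols for counting subgraphs are interactive, and their main practical cost is the amount of data each user must download. In this paper, we determine how much download is needed. For networks with $n$ nodes and bounded degree, privacy level $\alpha\in(0,1]$ and a download of $b\in[\log_2 n,n]$ bits per user, the minimax error of counting a connected pattern $H$ is of order
$$\min\{n,\ \alpha^{-\tau}\sqrt n\,(n/b)^{(\tau-1)/2}\},$$
where $\tau$ is the connected vertex cover number of $H$. No logarithmic factors are lost, and downloading more than $n$ bits does not improve the rate. The lower bound allows arbitrary interaction, personalised messages and unlimited upload. It is attained by a polynomial-time protocol in which each user uploads a constant number of bits. For networks of unrestricted degree, we show that counting triangles with error $O(n^{3/2}/\alpha)$ requires a download of $\Omega(n)$ bits for any fixed $\alpha$. The sharp dependence on a diverging degree bound remains open.

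## 1 Introduction

Counts of triangles, short cycles and other small patterns are among the most widely used summaries of a network. The connections behind them are often confidential, and known only to the two people involved. This has led to a substantial literature on subgraph counting under edge local differential privacy (LDP), where each user randomises their own list of neighbours before it reaches an untrusted server [e.g. 20, 10, 6, 3]. In this paper, we are concerned with the communication that such protocols require.

A user cannot see whether two of their neighbours are connected, so accurate protocols pass information back from the server to the users. The two-round triangle protocol of [10] sends the whole privatised network, of order $n^2$ bits, to every user. For a network with about $900{,}000$ users, this amounts to 400 gigabits per person [11].

Several methods have been proposed to reduce this cost, including edge sampling and selective download [11], hashing [9], and sending one column of the squared privatised adjacency matrix [24]. Each gives up some accuracy. For instance, with a download of $O(n\log n)$ bits, the method of [11] has mean squared error $O(n^2d^3)$ on networks of maximum degree $d$ [12, Appendix B]. For fixed $d$, this is the order attained by ignoring the data. Existing lower bounds either exclude interaction or leave communication unrestricted [10, 6, 3]. To our knowledge, none depends on the download, and the optimal trade-off has been unknown even for triangles.

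Our contributions are as follows.

- We prove a minimax lower bound in terms of the download for every subgraph count, and every linear combination of such counts, on networks of bounded degree (Lemma 1). The exponent is given by the connected vertex cover number of the pattern. The number of rounds is limited only by the download itself.

- We give a protocol that matches the lower bound up to constants, simultaneously in the network size, the download and the privacy level (Theorem 3). For triangles and $b\le n$, the optimal error is $\min\{n,\ n/(\alpha^2\sqrt b)\}$. In particular, the error $\sqrt n/\alpha^2$ of [10] is attainable with $n$ bits in place of $n^2$, and for fixed $\alpha$ it is not attainable with $o(n)$ bits.

- For networks of unrestricted degree, we prove the lower bound $n^2\min\{1,\ 1/(\alpha\sqrt{b\wedge n})\}$ for triangles (Lemma 2). For $b=o(n)$ and fixed $\alpha$, this is of larger order than the bound $n^{3/2}/\alpha$ of [6].

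**Notation** Let $[n]=\{1,\dots,n\}$ and $x\wedge y=\min\{x,y\}$. All graphs are simple and undirected. For a graph $G$ on $[n]$, let $a_v(G)\in\{0,1\}^n$ be the $v$-th row of its adjacency matrix, and write $u\sim v$ for adjacency. Let $N_H(G)$ be the number of subgraphs of $G$, not necessarily induced, that are isomorphic to $H$. Let $\hom(H,G)$ be the number of maps $V(H)\to V(G)$ that send edges to edges. We write $\mathrm{TV}$ for total variation distance. The constants $c,C>0$ may change from line to line.

### 1.1 Problem setup

Let $\mathcal G_{n,d}$ be the set of graphs on $[n]$ with maximum degree at most $d$. User $v$ holds the row $a_v(G)$ of an unknown $G\in\mathcal G_{n,d}$. The difficulty of counting a pattern turns out to be governed by the following parameter.

**Definition 1** (Connected vertex cover number). Let $H$ be a connected graph with at least one edge. A set $S\subset V(H)$ is a connected vertex cover if it contains an endpoint of every edge and induces a connected subgraph. The smallest size of such a set is denoted by $\tau(H)$.

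Stars have $\tau=1$ and triangles have $\tau=2$. Cycles and cliques on $k$ vertices have $\tau=k-1$. We allow any statistic of the following form.

**Assumption 1.** Let $F=\sum_{H\in\mathcal H}\lambda_HN_H$, where $\mathcal H$ is a finite non-empty family of pairwise non-isomorphic connected graphs, each with at least one edge, and every $\lambda_H\ne0$. Let $\tau=\max_{H\in\mathcal H}\tau(H)$. Assume that every graph in $\mathcal H$ has maximum degree at most $d$.

This also covers induced counts. By inclusion–exclusion, the induced count of a connected pattern on $k\le d+1$ vertices has this form, with a non-zero coefficient on the $k$-clique. It therefore has $\tau=k-1$.

## 2 Network local differential privacy with limited download

### 2.1 Interactive protocols and their download

The server and the users share a random variable $\omega$, which is independent of the data and includes all randomness of the server.

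**Definition 2** (Protocol with download $b$). At each step, based on $\omega$ and the transcript so far, the server either stops or sends a non-empty binary string $\mu$, called a prompt, to one user $v$. The user returns a reply $z$, taking values in a countable set, with probability
$$Q_v^\omega(z\mid a_v,y,\mu),$$
where the history $y$ lists the earlier prompts and replies of this user. The protocol has download $b$ if the prompts sent to each user always have total length at most $b$. An estimator is any function of $\omega$ and the transcript.

Different users may receive different prompts, each user may be contacted repeatedly, and replies may be arbitrarily long. A synchronous protocol with $r$ rounds fits Definition 2 after adding one bit per round. Our download is the per-user cost of [11], with a hard cap in place of an expectation. We assume throughout that $b\ge\log_2n$, which is the length of one node identifier.

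### 2.2 Edge local differential privacy

For a history $y=(\mu_1,z_1,\dots,\mu_l,z_l)$ and a row $a$, let
$$L_v(a;y)=\prod_{i=1}^lQ_v^\omega\big(z_i\mid a,(\mu_1,z_1,\dots,\mu_{i-1},z_{i-1}),\mu_i\big).$$

**Definition 3** (Edge $\alpha$-LDP). A protocol is edge $\alpha$-LDP if, for every $\omega$, every user $v$, every history $y$ and all rows $a,a'$ differing in one entry,
$$L_v(a;y)\le e^{\alpha}L_v(a';y).\tag{1}$$

Condition (1) is the edge LDP constraint of [20, 11], imposed on all replies of a user jointly. It holds when the budget $\alpha$ is divided between rounds, but does not require such a division. In the terminology of [13], we allow fully interactive, non-compositional protocols.

Let $\mathcal Q_{\alpha,b}$ be the set of edge $\alpha$-LDP protocols with download $b$. We study the minimax risk
$$\mathcal R(F;n,d,\alpha,b)=\inf_{Q\in\mathcal Q_{\alpha,b}}\ \inf_{\widehat F}\ \sup_{G\in\mathcal G_{n,d}}\mathbb E\big|\widehat F-F(G)\big|.$$

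## 3 Fundamental limits in subgraph counting

Define
$$\psi_\tau(n,\alpha,b)=\min\Big\{n,\ \frac{\sqrt n}{\alpha^{\tau}}\Big(\frac n{b\wedge n}\Big)^{(\tau-1)/2}\Big\}.\tag{2}$$

**The first setting** is that of bounded degree, where $F(G)=O(n)$ and an error of order $n$ is trivial.

**Lemma 1** (Bounded degree). *Under Assumption 1, there exist $c>0$ and $n_0$, depending only on $F$, such that for all $n\ge n_0$, $\alpha\in(0,1]$ and $b\ge\log_2n$,*
$$\mathcal R(F;n,d,\alpha,b)\ge c\,\psi_\tau(n,\alpha,b).$$

Relative to the rate $\sqrt n/\alpha$ for counting edges, each further vertex of the cover has two costs.

- It multiplies the error by $1/\alpha$, even when the download is unlimited.

- It multiplies the error by $\sqrt{n/b}$ when $b\le n$. Consequently, for $\tau\ge3$, no protocol has error $o(n)$ if $b=O(n^{(\tau-2)/(\tau-1)})$. For 4-cycles this threshold is $\sqrt n$.

The proof plants many disjoint random subgraphs of a pattern $H\in\mathcal H$. An even number of edges is deleted under one hypothesis, and an odd number under the other. We then expand the likelihood ratio over sets $S$ of vertices of $H$. The term indexed by $S$ cancels unless $S$ is a vertex cover, and it is $O(\alpha^2/n)$ unless $S$ is connected. The main work is to show that a term with $|S|=s$ is $O\{\alpha^sn^{-1/2}(b/n)^{(s-1)/2}\}$, however the server schedules its prompts. Parity constructions are also used in non-private sketching lower bounds, where fractional vertex covers determine the complexity [14].

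**The second setting** places no restriction on the degrees. Here the optimal error for triangles and fixed small $\alpha$ is of order $n^2$ without interaction [6]. With interaction and unrestricted download, the lower bound $n^{3/2}/\alpha$ of [6] has the correct exponent in $n$ [3].

**Lemma 2** (Unrestricted degree). *There exist absolute constants $c>0$ and $n_0$ such that for all $n\ge n_0$, $\alpha\in(0,1]$ and $b\ge\log_2n$,*
$$\mathcal R(N_{K_3};n,n-1,\alpha,b)\ge c\,n^2\min\Big\{1,\ \frac1{\alpha\sqrt{b\wedge n}}\Big\}.$$

For fixed $\alpha$, any protocol with error $O(n^{3/2})$ therefore has download $\Omega(n)$.

## 4 Optimal private subgraph counting algorithms

We now construct a protocol that attains (2). Subgraph counts are linear combinations of homomorphism counts, so it suffices to estimate $\hom(J,G)$ for a connected graph $J$. Fix a smallest connected vertex cover $\mathcal C$ of $J$. The protocol passes messages along a spanning tree of $\mathcal C$, and compresses each message before it is downloaded. Uncompressed message passing is used to count walks under LDP in [2].

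### 4.1 Unfolding the pattern

Take a rooted spanning tree of the subgraph induced by $\mathcal C$. For every other edge of $J$, choose an endpoint in $\mathcal C$ and attach to it a new leaf, which is a copy of the other endpoint. This gives a rooted tree $\mathcal T$ with $|E(J)|$ edges and a surjection $\pi:V(\mathcal T)\to V(J)$. Homomorphisms of $J$ correspond to homomorphisms of $\mathcal T$ that are constant on each fibre of $\pi$.

We enforce this constraint by random signs, as in the streaming algorithms of [1, 15]. For each fibre $\{t_1,\dots,t_r\}$ and each $i<r$, draw an independent, uniformly random public function $[n]\to\{\pm1\}$, and assign it to both $t_i$ and $t_{i+1}$. Let $\xi$ denote all these functions, and let $w_t$ be the product of those assigned to $t$. Then
$$\mathbb E_\xi\sum_{\phi}\prod_{t\in V(\mathcal T)}w_t(\phi(t))=\hom(J,G),\tag{3}$$
where the sum is over homomorphisms $\phi:\mathcal T\to G$.

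### 4.2 Compressing the download

Suppose that the server holds $R\in\{\pm1\}^n$ and may send $b'\ge1$ bits. Let $\ell$ be the smallest odd integer with $\ell\ge n/b'$. Split the coordinates into at most $b'$ blocks of size $\ell$, padding the last block with ones. Given independent uniform public signs $g(u)$, the server sends one bit for each block $B$, and the user decodes it as follows:
$$\sigma_B=\operatorname{sign}\Big(\sum_{u\in B}g(u)R(u)\Big),\qquad \widehat R(u)=\sigma_B\,g(u),\quad u\in B.\tag{4}$$
This is the half-cube sampling scheme of [4], used here for compression. The bit $\sigma_B$ depends on $g(u)$ only when the other $\ell-1$ terms cancel, so
$$\mathbb E\{\widehat R(u)\mid R\}=\gamma R(u),\qquad\gamma=2^{1-\ell}\binom{\ell-1}{(\ell-1)/2}\ge\frac1{\sqrt{2\ell}}.\tag{5}$$

Replies are privatised by randomised response [22] at level $\alpha'$. Write $\kappa=(e^{\alpha'}-1)/(e^{\alpha'}+1)$.

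---

**Algorithm 1** Private message passing along a connected cover

**INPUT:** the tree $\mathcal T$, the cover $\mathcal C$, and the parameters $d,\alpha',b'$.

**For** each $t\in\mathcal C$, taking children before parents, and each user $v$:

1. The server sends $v$ one start bit. For each child $s\in\mathcal C$ of $t$, it also sends the compression (4) of $R_s=(R_s(u))_{u\in[n]}$, with signs $g$ drawn independently for each pair $(s,v)$. The user decodes $\widehat R_{s,v}$. For each child $s\notin\mathcal C$, the user sets $\widehat R_{s,v}=w_s$.

2. The user computes
$$f_t(v)=w_t(v)\prod_{s\text{ child of }t}\Big(\frac1d\sum_{u\sim v}\widehat R_{s,v}(u)\Big)$$
and truncates it to $[-1,1]$.

3. The user replies with a random sign $R_t(v)$ of mean $\kappa f_t(v)$.

**OUTPUT:** $\widehat{\hom}(J)=d^{|E(J)|}\,\kappa^{-|\mathcal C|}\,\gamma^{-(|\mathcal C|-1)}\sum_{v}R_{\mathrm{root}}(v)$.

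---

**Theorem 3.** *Under Assumption 1, there exist $C$ and $n_0$, depending only on $F$, such that the following holds for all $n\ge n_0$, $\alpha\in(0,1]$ and $b\ge\log_2n$. There is a polynomial-time protocol in $\mathcal Q_{\alpha,b}$, in which each user uploads at most $C$ bits, with*
$$\sup_{G\in\mathcal G_{n,d}}\big[\mathbb E\{\widehat F-F(G)\}^2\big]^{1/2}\le Cd^{C}\,\psi_\tau(n,\alpha,b).$$

Together with Lemma 1, this shows that for every fixed $d$,
$$\mathcal R(F;n,d,\alpha,b)\asymp\psi_\tau(n,\alpha,b).$$
When $d=n^{o(1)}$, the two bounds agree up to a factor $n^{o(1)}$.

Algorithm 1 satisfies (1) for arbitrary pairs of rows. The rate is therefore unchanged if each user's entire list of neighbours is to be protected.

Shared randomness can also be removed, at the price of $O(\log n)$ further bits, by the argument of [19]. Truncate the estimator to the range of $F$, and fix polynomially many independent draws of $\omega$. By Hoeffding's inequality and a union bound over the at most $2^{n^2}$ graphs, some such list preserves the expected absolute error up to an additive one on every graph. The server then sends a random index into this list.

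## 5 Conclusion

We have determined the optimal trade-off between download, privacy and accuracy for subgraph statistics of bounded-degree networks. Some cases are collected below, for $\log_2n\le b\le n$ and with each error capped at $n$.

| Pattern | $\tau$ | Minimax error |
|---|---|---|
| Star | $1$ | $\sqrt n/\alpha$ |
| Triangle; path with three edges; 4-cycle with a chord | $2$ | $n/(\alpha^2\sqrt b)$ |
| 4-cycle; 4-clique | $3$ | $n^{3/2}/(\alpha^3b)$ |
| $k$-cycle; $k$-clique; induced connected $k$-vertex pattern | $k-1$ | $\alpha^{1-k}\sqrt n\,(n/b)^{(k-2)/2}$ |

The table shows that a larger pattern can be easier to count: adding a chord to a 4-cycle lowers its exponent.

The sharp dependence on a diverging $d$ is not settled here, and we do not claim that Lemma 2 is tight for $b=o(n)$. In dense networks, users can report linear functions of their rows with high relative precision. Since every edge is seen by two users, the server might exploit cancellations between such reports. It would also be of interest to extend the lower bounds to approximate privacy, and to a download that is bounded only in expectation.

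# Supplementary material

Appendix A proves the lower bounds and Appendix B proves Theorem 3.

## A Proofs of results in Section 3

Both proofs use the following construction. Fix a protocol in $\mathcal Q_{\alpha,b}$ and a value of $\omega$. The protocol has at most $T=nb$ steps, and we add idle steps so that it has exactly $T$. Let $\mathcal F_t$ be generated by the transcript up to step $t$, and let $y_v^t$ be the history of user $v$ at that time. For any process, write $\Delta W^t=W^t-W^{t-1}$.

**Likelihood ratios.** Let $I_1,\dots,I_k\subset[n]$ be disjoint sets of size $N$, and put
$$\theta=\sqrt{(b\wedge N)/N},\qquad\delta=e^{k\alpha}-1\le(e^k-1)\alpha.$$
Let $G_0$ be a graph with no edge inside $I_1\cup\dots\cup I_k$. Write $\mathbb P_0$ and $\mathbb E_0$ for a run of the protocol on $G_0$.

Let $E'$ be a set of edges on $[k]$. For $x\in I_1\times\dots\times I_k$, let $G_x$ be $G_0$ together with the edges $\{x_h,x_{h'}\}$ for $\{h,h'\}\in E'$. Define
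$$Y_h^t(x)=\frac1\delta\left\{\frac{L_{x_h}(a_{x_h}(G_x);y^t_{x_h})}{L_{x_h}(a_{x_h}(G_0);y^t_{x_h})}-1\right\},\qquad Y_S^t=\prod_{h\in S}Y_h^t.$$
These processes have three properties.

**(P1)** We have $Y_h^0=0$ and, by (1), $|Y_h^t|\le1$. The value $Y^t_h(x)$ depends on $E'$ only through the edges at $h$. It depends on $x$ only through $x_h$ and the coordinates of the $E'$-neighbours of $h$.

**(P2)** The process $Y_h^t(x)$ changes only when user $x_h$ replies. Since $1+\delta Y_h^t(x)$ is a likelihood ratio, this change has conditional mean zero under $\mathbb P_0$. Only one user replies at each step, so $Y_S^t(x)$ is a martingale for every $S$.

**(P3)** Given $\omega$, the choices of the server are determined by the transcript. Hence the transcript under $G_x$ has density $\prod_{h=1}^k\{1+\delta Y_h^T(x)\}$ with respect to $\mathbb P_0$.

**Seeds.** We generate the $l$-th reply of user $v$ from its kernel using an independent uniform variable $U_{v,l}$, and call these variables the seeds of $v$. Let $\mathcal U_S$ be generated by the seeds of all users outside $\bigcup_{h\in S}I_h$. Users inside this set reply with fresh seeds, so for $h\in S$ property (P2) also holds in the filtration $\mathcal U_S\vee\mathcal F_t$.

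Let $\mathcal M$ be the set of non-empty sequences of prompts with total length at most $b$. Then $|\mathcal M|=\sum_{j=1}^b2^j2^{j-1}\le4^b$. For $w\in I_h$ and $\boldsymbol\mu\in\mathcal M$, the seeds of $w$ and the row $a_w(G_0)$ determine the history that $w$ would have on receiving $\boldsymbol\mu$. Let $D_{w,\boldsymbol\mu}$ be the resulting change in $Y_h$ at the last prompt, viewed as a function on $\{x:x_h=w\}$. The download constraint then takes the following form.

**(P4)** If $w\in I_h$ replies at step $t$, then $\Delta Y_h^t=D_{w,\boldsymbol\mu}$ on $\{x_h=w\}$ for some $\boldsymbol\mu\in\mathcal M$.

This permits union bounds over $\mathcal M$, in the manner of the description length arguments of [5].

**Boxes.** An $S$-box is a product $\mathcal X=\prod_{h=1}^kI'_h$, where $I'_h=I_h$ for $h\in S$, and $\emptyset\neq I'_h\subset I_h$ otherwise. Write $\langle\cdot\rangle$ for the uniform average over $\mathcal X$, and $\|\cdot\|$ for the associated $L^2$ norm. For $h\in S$ and $w\in I_h$, the slice $\{x\in\mathcal X:x_h=w\}$ is an $(S\setminus h)$-box. We denote its average and norm by $\langle\cdot\rangle_w$ and $\|\cdot\|_w$.

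For $\varphi:\mathcal X\to\mathbb R$, the process $W^t=\langle\varphi Y_S^t\rangle$ changes only when some $w\in I_h$ with $h\in S$ replies. In that case
$$\Delta W^t=N^{-1}\big\langle\varphi\,\Delta Y_h^t\,Y^t_{S\setminus h}\big\rangle_w.\tag{6}$$

**Proof of Lemma 1.** Choose $H\in\mathcal H$ with $\tau(H)=\tau$. Write $V(H)=[k]$, $E=E(H)$ and $e=|E|$. Let $m=\lfloor c_1\psi_\tau(n,\alpha,b)\rfloor$, where $c_1\le1/(2k)$ is chosen below. Note that $m\ge c_1\sqrt n-1$.

**Step 1.** We define two priors. Fix $k$ disjoint blocks of $\lfloor n/k\rfloor$ users. Draw $m$ vertex-disjoint tuples $x^{(1)},\dots,x^{(m)}$ uniformly from the product of the blocks. Let $\nu_+$ and $\nu_-$ be uniform on the sets $E'\subset E$ with $|E\setminus E'|$ even and odd, respectively. Under the prior $\Pi_\pm$, each tuple independently receives an edge set drawn from $\nu_\pm$, and there are no other edges. Both priors are supported on $\mathcal G_{n,d}$.

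The statistic $F$ is additive over connected components. Under either prior it is therefore a sum of $m$ independent bounded variables. For $J\in\mathcal H$, the alternating sum
$$\sum_{E'\subset E}(-1)^{|E\setminus E'|}N_J\big(([k],E')\big)$$
counts the copies of $J$ in $H$ that use every edge. It equals one if $J=H$, and zero otherwise. The two prior means of $F$ thus differ by
$$\Gamma=m2^{1-e}|\lambda_H|.$$
By Chebyshev's inequality, for large $n$ and under either prior, $F$ is within $\Gamma/4$ of its mean with probability at least $7/8$.

**Step 2.** Let $P_\pm$ be the joint law of $\omega$ and the transcript under $\Pi_\pm$. We pass from one to the other by switching one tuple at a time from $\nu_-$ to $\nu_+$.

For a single switch, condition on $\omega$ and on the positions and edges of the other tuples, which form a graph $G_0$. The remaining tuple is uniform on $I_1\times\dots\times I_k$, where $I_h$ consists of the unused vertices of block $h$. For large $n$,
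$$N=\lfloor n/k\rfloor-m+1\ge n/(4k).$$
Let $W_{E',S}=\langle Y_S^T\rangle$, computed on this box for the edge set $E'$. By (P3), the densities of the two conditional transcript laws differ by
$$2^{1-e}\sum_{S\subset[k]}\delta^{|S|}\sum_{E'\subset E}(-1)^{|E\setminus E'|}W_{E',S}.\tag{7}$$
There are three types of sets $S$.

*(i) $S$ is not a vertex cover of $H$.* Some edge of $H$ has no endpoint in $S$. By (P1), adding this edge to $E'$ or removing it leaves $W_{E',S}$ unchanged. The inner sum in (7) is therefore zero.

*(ii) $S$ is a vertex cover that is not connected.* Split $S$ into non-empty sets $S_1$ and $S_2$ with no edge between them, and fix the coordinates outside $S$. By (P1), $Y_{S_1}^T$ then depends only on the coordinates in $S_1$, and $Y^T_{S_2}$ only on those in $S_2$. The average of $Y_S^T$ over the coordinates in $S$ is thus a product of two averages. By Lemma 4 below, each has second moment at most $C/N$. The Cauchy–Schwarz inequality, followed by averaging over the fixed coordinates, gives $\mathbb E_0|W_{E',S}|\le C/N$. Also $\delta^{|S|}\le C\alpha^2$.

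*(iii) $S$ is a connected vertex cover.* Then $|S|\ge\tau$. Lemma 4 gives $\mathbb E_0|W_{E',S}|\le C\theta^{\tau-1}/\sqrt N$, and $\delta^{|S|}\le C\alpha^\tau$.

We have $\theta^2\le4k(b\wedge n)/n$. Averaging over the conditioning and summing over the $m$ switches yields
$$\mathrm{TV}(P_+,P_-)\le Cm\left\{\frac{\alpha^2}n+\frac{\alpha^\tau}{\sqrt n}\Big(\frac{b\wedge n}n\Big)^{(\tau-1)/2}\right\}\le2Cc_1.$$
This is at most $1/2$ for sufficiently small $c_1$.

**Step 3.** We conclude by Le Cam's method [16, 23, 21]. Given $\widehat F$, consider the test that selects the prior whose mean is nearer to $\widehat F$. Its two error probabilities sum to at least $1/2$. Under one of the priors, $\widehat F$ is therefore at distance at least $\Gamma/2$ from the prior mean with probability at least $1/4$. By Step 1, under this prior $|\widehat F-F|\ge\Gamma/4$ with probability at least $1/8$. The risk is at least $\Gamma/32$, as required. $\square$

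**Proof of Lemma 2.** Fix disjoint sets $A,B,V_+,V_-$ of size $q=\lfloor n/4\rfloor$. Give each $u\in A\cup B$ an independent uniform sign $\sigma_u$, and join $u$ to every vertex of $V_{\sigma_u}$. Let
$$m=\big\lfloor c_1n\min\{1,\ 1/(\alpha\sqrt{b\wedge n})\}\big\rfloor,\qquad c_1\le1/8.$$
Independently of the signs, draw $m$ disjoint pairs uniformly from $A\times B$. Under $\Pi_\pm$, a drawn pair $(u,w)$ is joined if and only if $\sigma_u\sigma_w=\pm1$. There are no triangles under $\Pi_-$. Under $\Pi_+$, their number is $q$ times a $\mathrm{Binomial}(m,1/2)$ variable. By the argument of Step 3 above, it suffices to show that $\mathrm{TV}(P_+,P_-)\le1/2$.

Switch one pair at a time, and condition on $\omega$ and the positions of the other pairs. Let $I_1\subset A$ and $I_2\subset B$ be the unused vertices, so that $N=q-m+1\asymp n$. Given the signs, let $G_0$ be the graph without the current pair. Take $k=2$, let $E'$ be a single edge, and put $\varphi(u,w)=\sigma_u\sigma_w$. By (P3), the two conditional densities differ by
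$$\delta\langle\varphi Y_1^T\rangle+\delta\langle\varphi Y_2^T\rangle+\delta^2\langle\varphi Y_1^TY_2^T\rangle.\tag{8}$$
By Lemma 4, the last average has second moment at most $C\theta^2/N$. We show that the same bound holds for the first, after averaging over the signs. The second is symmetric.

For $u\in I_1$, the function $D_{u,\boldsymbol\mu}$ is determined by $\sigma_u$ and the seeds of $u$. It is therefore independent of $(\sigma_w)_{w\in I_2}$. Let $\mathcal E$ be the event that
$$|\langle\varphi D_{u,\boldsymbol\mu}\rangle_u|\le C_1\theta\|D_{u,\boldsymbol\mu}\|_u\quad\text{for all }u\in I_1,\ \boldsymbol\mu\in\mathcal M,$$
where $C_1\ge1$. If $b\ge N$, this event always holds by the Cauchy–Schwarz inequality. Otherwise, Hoeffding's inequality [8] gives $\mathbb P(\mathcal E^c)\le2n4^be^{-C_1^2b/2}$. Since $n\le2^b$, this is at most $1/(4nb)$ for a large absolute constant $C_1$.

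Given the signs, $W^t=\langle\varphi Y_1^t\rangle$ is a martingale with increments bounded by $2/N$. Orthogonality of increments also gives $\sum_t\mathbb E\|\Delta Y_1^t\|_u^2=\mathbb E\|Y_1^T\|_u^2\le1$. By (6) and (P4),
$$\mathbb E(W^T)^2\le\frac{C_1^2\theta^2}{N^2}\sum_{u\in I_1}\sum_t\mathbb E\|\Delta Y_1^t\|_u^2+\frac{4T}{N^2}\mathbb P(\mathcal E^c)\le\frac{C_1^2\theta^2}N+\frac1{N^2}\le\frac{C\theta^2}N.$$
The expected absolute value of (8) is thus at most $C\alpha\theta/\sqrt N$. Summing over the switches gives $\mathrm{TV}(P_+,P_-)\le Cm\alpha\sqrt{b\wedge n}/n\le Cc_1$. Taking $c_1$ small completes the proof. $\square$

### A.1 Probability bounds

We retain the construction at the start of Appendix A, and the assumption $n\le2^b$.

**Lemma 4.** *Let $S\subset[k]$ have size $s\ge1$, let $\mathcal X$ be an $S$-box, and let $\varphi:\mathcal X\to[-1,1]$ be deterministic. There is a constant $C$, depending only on $k$, such that*
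$$\mathbb E_0\langle\varphi Y_S^T\rangle^2\le C\,\theta^{2(s-1)}/N.$$

**Proof.** Let $\mathcal E$ be the event that, for all $h\in S$, $w\in I_h$ and $\boldsymbol\mu\in\mathcal M$,
$$\max_t\big|\langle\varphi D_{w,\boldsymbol\mu}Y^t_{S\setminus h}\rangle_w\big|\le C_1\theta^{s-1}\|\varphi D_{w,\boldsymbol\mu}\|_w.$$
Each function $\varphi D_{w,\boldsymbol\mu}$ is $\mathcal U_{S\setminus h}$-measurable. By Lemma 5 below and a union bound, for any $p\ge1$ we may choose $C_1$ so that $\mathbb P_0(\mathcal E^c)\le n4^be^{-pb}$. Since $n\le2^b$, we may take $p$, depending only on $k$, such that $4T\,\mathbb P_0(\mathcal E^c)\le n^{-k}$.

The martingale $W^t=\langle\varphi Y_S^t\rangle$ starts at zero and has increments bounded by $2$. For each $w\in I_h$, we have $\sum_t\mathbb E_0\|\Delta Y_h^t\|_w^2=\mathbb E_0\|Y_h^T\|_w^2\le1$. By (6) and (P4),
$$\mathbb E_0(W^T)^2=\sum_t\mathbb E_0(\Delta W^t)^2\le\frac{C_1^2\theta^{2(s-1)}}{N^2}\cdot sN+n^{-k}.$$
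Finally, $\theta^2\ge1/N$ implies $n^{-k}\le N^{-s}\le\theta^{2(s-1)}/N$. $\square$

**Lemma 5.** *For every $p\ge1$ there is a constant $C$, depending only on $p$ and $k$, with the following property. Let $S\subset[k]$ have size $r\ge0$, let $\mathcal X$ be an $S$-box, and let $\varphi:\mathcal X\to\mathbb R$ be $\mathcal U_S$-measurable. Then*
$$\mathbb P_0\Big(\max_t|\langle\varphi Y_S^t\rangle|>C\theta^r\|\varphi\|\Big)\le e^{-pb}.$$

**Proof.** If $r=0$ or $b\ge N$, the claim holds with $C=1$ by the Cauchy–Schwarz inequality. Assume that $b<N$, so that $\theta=\sqrt{b/N}$, and argue by induction on $r$. By homogeneity we may assume that $\|\varphi\|=1$.

**Step 1.** We separate the users who carry a large share of $\varphi$, as is done for Rademacher sums in [18]. For $h\in S$ and $w\in I_h$, let $\rho_w=\|\varphi\|_w^2/N$, so that $\sum_{w\in I_h}\rho_w=1$. Call $w$ heavy if $\rho_w>1/b$. Each $I_h$ contains at most $b$ heavy users. Write
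$$\varphi=\varphi_0+\sum_{h\in S}\varphi_h.$$
Here $\varphi_0$ is the restriction of $\varphi$ to points with no heavy coordinate in $S$, and $\varphi_h$ is its restriction to points whose first heavy coordinate in $S$ is $x_h$. All these functions are $\mathcal U_S$-measurable.

For $w\in I_h$, let $Y_{w,\boldsymbol\mu}$ be the value that $Y_h$ would have on $\{x_h=w\}$ after the prompts $\boldsymbol\mu$. Let $\mathcal E$ be the event that
$$\max_t|\langle\chi Y^t_{S\setminus h}\rangle_w|\le C_1\theta^{r-1}\|\chi\|_w\tag{9}$$
for all $h\in S$, $w\in I_h$, $\boldsymbol\mu\in\mathcal M$ and $\chi\in\{\varphi_hY_{w,\boldsymbol\mu},\ \varphi_0D_{w,\boldsymbol\mu}\}$.

There are at most $2n4^b\le e^{3b}$ such functions, and each is $\mathcal U_{S\setminus h}$-measurable. By the induction hypothesis, applied with $p+k+5$ in place of $p$, we may choose $C_1\ge1$ so that
$$\mathbb P_0(\mathcal E^c)\le e^{-(p+k+2)b}.\tag{10}$$

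**Step 2.** We bound the heavy parts. On $\mathcal E$, for every $h\in S$ and every $t$,
$$|\langle\varphi_hY_S^t\rangle|\le\frac{C_1\theta^{r-1}}N\sum_{w\in I_h\text{ heavy}}\|\varphi\|_w=\frac{C_1\theta^{r-1}}{\sqrt N}\sum_{w\in I_h\text{ heavy}}\sqrt{\rho_w}\le C_1\theta^r.\tag{11}$$

**Step 3.** We bound the quadratic variation associated with $\varphi_0$. In this step and the next, martingales refer to the filtration $\mathcal U_S\vee\mathcal F_t$, and we set $u=(p+2)b$.

For $h\in S$ and $w\in I_h$, define the $L^2(\mathcal X)$-valued martingale
$$X_w^t=\varphi_0\,Y_h^t\,1\{x_h=w\}.$$
It satisfies $\|X_w^t\|^2\le\rho_w\wedge b^{-1}$, and hence $\sum_w\|X_w^T\|^2\le r$. Put
$$V=\sum_t\sum_w\|\Delta X_w^t\|^2,\qquad\zeta_t=-\frac b4\sum_w\langle X_w^{t-1}\Delta X_w^t\rangle.$$
The $\zeta_t$ are martingale differences. At most one user contributes at each step, so
$$|\zeta_t|\le\frac12\qquad\text{and}\qquad\sum_t\zeta_t^2\le\frac{bV}{16}.$$
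Expanding $\|X_w^T\|^2$ in its increments gives
$$\sum_t\zeta_t=\frac b8\Big(V-\sum_w\|X_w^T\|^2\Big)\ge\frac b8(V-r).$$
Therefore $\sum_t(\zeta_t-\zeta_t^2)\ge bV/16-br/8$. By Lemma 6 below, with probability at least $1-e^{-u}$,
$$bV/16\le u+br/8.\tag{12}$$

**Step 4.** Let $M^t=\langle\varphi_0Y_S^t\rangle$ and $\eta=\sqrt{Nb}/(4C_1\theta^{r-1})$. Suppose that $w\in I_h$, with $h\in S$, replies at step $t$. Then
$$\|\varphi_0\Delta Y_h^t\|_w=\sqrt N\,\|\Delta X_w^t\|\le2\sqrt{N/b}.$$
By (6) and the Cauchy–Schwarz inequality, we always have
$$\eta|\Delta M^t|\le\theta^{-(r-1)}\le n^{k}\le e^{kb}.$$
On $\mathcal E$, (6), (9) and (P4) give the stronger bound
$$\eta|\Delta M^t|\le\frac{\sqrt b}4\|\Delta X_w^t\|\le\frac12,\qquad\text{so that}\qquad\sum_t(\eta\Delta M^t)^2\le\frac{bV}{16}.$$

Apply Lemma 6 to $\pm\eta\Delta M^t$ with $K=e^{kb}$, and combine the result with (10) and (12). Outside an event of probability at most
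$$\mathbb P_0(\mathcal E^c)+e^{-u}+2\{e^{-u}+e^{kb}\,\mathbb P_0(\mathcal E^c)\}\le6e^{-(p+2)b}\le e^{-pb},$$
the event $\mathcal E$ holds and
$$\max_t|M^t|\le\frac{2u+br/8}{\eta}=4C_1\Big(2p+4+\frac r8\Big)\theta^r.$$
Adding (11) over $h\in S$ completes the induction. $\square$

The last lemma is a variant of the exponential inequalities in [7] that tolerates rare large increments.

**Lemma 6.** *Let $\zeta_1,\dots,\zeta_T$ be martingale differences with $|\zeta_t|\le K$. For any $u>0$,*
$$\mathbb P\Big(\max_t|\zeta_t|\le\tfrac12\ \text{ and }\ \max_t\sum_{i\le t}(\zeta_i-\zeta_i^2)\ge u\Big)\le e^{-u}+K\,\mathbb P\big(\max_t|\zeta_t|>\tfrac12\big).$$

**Proof.** Denote the events on the left and on the right by $\mathcal A$ and $\mathcal B$. The process $Z_t=\prod_{i\le t}(1+\zeta_i)$ is a martingale with $Z_0=1$. Let $t_*$ be the first time at which $Z_t\ge e^u$ or $|\zeta_t|>1/2$, with $t_*=T$ if there is no such time.

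For $|z|\le1/2$ we have $1+z\ge e^{z-z^2}$, so $Z_{t_*}\ge e^u$ on $\mathcal A$. Since $0<Z_{t_*-1}<e^u$, we also have $Z_{t_*}\ge-Ke^u$ on $\mathcal B$, and $Z_{t_*}\ge0$ outside $\mathcal B$. Optional stopping gives
$$1=\mathbb EZ_{t_*}\ge e^u\,\mathbb P(\mathcal A)-Ke^u\,\mathbb P(\mathcal B),$$
which is the claim. $\square$

## B Proof of results in Section 4

**Proof of Theorem 3.** Let $k$ be the largest number of vertices of a graph in $\mathcal H$. On $\mathcal G_{n,d}$ we have $|F|\le Cnd^{k-1}$, so the estimator $\widehat F=0$ suffices when the minimum in (2) equals $n$. We construct an estimator that attains the other term.

**Step 1.** By Möbius inversion [17, Section 5.2], $N_H$ is a fixed linear combination of the counts $\hom(J,\cdot)$. Here $J$ ranges over the loopless quotients of $H$, with parallel edges merged. Each such $J$ is connected and has an edge. The image of a connected vertex cover of $H$ is a connected vertex cover of $J$, so $\tau(J)\le\tau(H)$. Thus $F$ is a linear combination of $M$ homomorphism counts with $\tau(J)\le\tau$, where $M$ and the coefficients depend only on $F$.

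Run Algorithm 1 for each of these graphs, with
$$\alpha'=\frac\alpha{M\tau},\qquad b'=\Big\lfloor\frac b{2M\tau}\Big\rfloor,$$
and let $\widehat F$ be the corresponding linear combination of the outputs. For large $n$ we have $b'\ge1$. Each user downloads at most $M\{(\tau-1)b'+\tau\}\le b$ bits, and uploads at most $M\tau$ bits.

For any two rows, the probabilities of a given reply differ by a factor of at most $(1+\kappa)/(1-\kappa)=e^{\alpha'}$. Hence (1) holds.

**Step 2.** Fix $J$ and $G\in\mathcal G_{n,d}$. The truncation in Algorithm 1 is then inactive. We show that the output is unbiased.

Given $\xi$, the vectors $R_s$ for distinct children $s\in\mathcal C$ of a vertex $t$ are independent, since they use the randomness of disjoint subtrees. Put $\widetilde R_s=\gamma R_s$ for $s\in\mathcal C$, and $\widetilde R_s=w_s$ otherwise. Given $\xi$ and the vectors of the children of $t$, the replies $(R_t(v))_{v\in[n]}$ are independent. By (5), their conditional means are
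$$\kappa\,w_t(v)\prod_{s\text{ child of }t}\Big(\frac1d\sum_{u\sim v}\widetilde R_s(u)\Big).\tag{13}$$
Write $\overline R_t(v)=\mathbb E\{R_t(v)\mid\xi\}$. Induction along the tree gives
$$\sum_v\overline R_{\mathrm{root}}(v)=\kappa^{|\mathcal C|}\gamma^{|\mathcal C|-1}d^{-|E(J)|}\sum_\phi\prod_{t\in V(\mathcal T)}w_t(\phi(t)).$$
By (3), $\widehat{\hom}(J)$ is unbiased for $\hom(J,G)$.

**Step 3.** Let $h_t$ be the height of the subtree of $\mathcal T$ rooted at $t$. We claim that, for $t\in\mathcal C$ and users $v,v'$ at distance greater than $2h_t$ in $G$,
$$\mathbb E\{R_t(v)R_t(v')\mid\xi\}=\overline R_t(v)\,\overline R_t(v').\tag{14}$$
Since $v\ne v'$, the left side is the conditional expectation of the product of the two means (13). This expectation factorises over the children $s$ of $t$. If $u\sim v$ and $u'\sim v'$, then $u$ and $u'$ are at distance greater than $2h_t-2\ge2h_s$. The claim follows by induction along the tree.

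Moreover, $\overline R_t(v)$ depends only on the values of the functions in $\xi$ at vertices within distance $h_t$ of $v$. The two factors on the right of (14) are therefore independent.

The root has height at most $\tau$. Hence $R_{\mathrm{root}}(v)$ and $R_{\mathrm{root}}(v')$ are uncorrelated whenever $v$ and $v'$ are at distance greater than $2\tau$. It follows that
$$\mathrm{Var}\Big(\sum_vR_{\mathrm{root}}(v)\Big)\le n(d+1)^{2\tau}.$$

**Step 4.** We have $\kappa\ge\alpha'/4$ and $\ell\le n/b'+2\le Cn/(b\wedge n)$. Using (5) and $|\mathcal C|\le\tau$, we obtain
$$\big[\mathrm{Var}\{\widehat{\hom}(J)\}\big]^{1/2}\le d^{|E(J)|}(d+1)^\tau\kappa^{-\tau}\gamma^{-(\tau-1)}\sqrt n\le Cd^C\,\frac{\sqrt n}{\alpha^\tau}\Big(\frac n{b\wedge n}\Big)^{(\tau-1)/2}.$$
Summing over the $M$ graphs $J$ by Minkowski's inequality completes the proof. $\square$
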